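\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\calE{{\mathcal E}}
\def\calP{{\mathcal P}}
\def\calQ{{\mathcal Q}}

\begin{document}

\title{On the survival of a mutant at a PNG front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a discrete polynuclear growth model in which a few sites of the front belong to a mutant species that grows $1+s$ times faster than the rest. We prove that a single mutant survives with probability asymptotic to $\kappa s$ as $s\to0$, and that the survival probability of $n$ adjacent mutants converges to a function of $ns$. This confirms the law that the scaling theory of gene surfing predicts for rough fronts. The proof represents survival by almost maximal paths in last-passage percolation, and uses two Busemann functions to show that the starting points of these paths do not cluster.
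\end{abstract}

\maketitle

\section{Introduction}

In a large well-mixed population, a mutant with a small selective advantage $s$ escapes extinction with probability close to $2s$. This is Haldane's formula \cite{h}. In a population that spreads into empty territory the mechanism is different, since a lineage survives only by staying at the front.

Hallatschek and Nelson \cite{hn} proposed a scaling theory for this situation. A faster mutant forms a bulge, and the two interfaces that bound it drift apart at a speed of order $\sqrt s$. Suppose that the interfaces wander by $t^{\zeta}$ in time $t$. The drift then takes over once the mutant occupies a width of order $s^{-\zeta/(2-2\zeta)}$, and about one site out of that many should survive. For diffusive interfaces the survival probability is therefore of order $\sqrt s$. At a rough front in the Kardar--Parisi--Zhang class one has $\zeta=2/3$, as seen in simulations \cite{dd,sm} and in bacterial colonies \cite{hhrn}. The prediction becomes
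\begin{equation}\label{pred}
\mbox{survival probability}\approx s,\qquad \mbox{width}\approx s^{-1},\qquad \mbox{time}\approx s^{-3/2}.
\end{equation}
See \cite{gr,fa} for simulations and experiments on this question. To our knowledge, \eqref{pred} has not been proved for any growth model.

Rigorous work on unequal growth rates has concentrated on whether survival is possible at all. For the two-type Richardson model \cite{hp}, Deijfen and H\"aggstr\"om \cite{dh} showed that one site can survive against a hyperplane if and only if it is strictly faster. For finite initial sets see Amir, Elboim and Kozma \cite{aek}. More is known for equal rates in exponential last-passage percolation. There the competition interface was analysed in \cite{fp,fmp}, and Bal\'azs, Basu and Bhattacharjee \cite{bbb} showed that a subtree of the geodesic tree reaches depth $t$ with probability of order $t^{-2/3}$.

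We prove \eqref{pred}, with convergence of the prefactor, for the discrete \emph{polynuclear growth} (PNG) model with exponential increments. The one-type model is exactly solvable, but we know of no such structure when the rates differ. The main difficulty is the upper bound. A neutral lineage survives only along a maximal path, whereas a mutant can also follow almost maximal paths, and these appear on every scale up to $1/s$. A bound of order $s$ for each scale would lose a logarithm. We gain a power at each scale by showing that two surviving sites are rarely close to each other.

\subsection{Polynuclear growth with selection}
The sites are the pairs $(x,t)$ with $t\in\bZ$ and $x\in\bZ+t/2$. They carry independent exponential weights $\omega(x,t)$ of mean $1$. The initial front $h:\bZ+\frac12\to{\mathbb R}$ is a two-sided random walk, independent of $\omega$, with $h(\frac12)=0$. Its increments have mean zero, variance $\sigma^2\geq0$ and a finite exponential moment. This includes the \emph{flat} front $h\equiv0$. It also includes the \emph{stationary} front, whose increments are differences of two independent exponential variables of mean $2$ \cite{se}.

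Fix $s\in[0,1]$ and a finite set $A\subset\bZ$. The site $(x,0)$ is \emph{mutant} if $x\in A$ and \emph{wild} otherwise. The heights are given by $H(x,-1)=h(x)$ and, for $t\geq0$, by
\[
H(x,t)=\max\{H(x-\tfrac12,t-1),H(x+\tfrac12,t-1)\}+
\begin{cases}(1+s)\,\omega(x,t)&\mbox{if $(x,t)$ is mutant},\\ \omega(x,t)&\mbox{if $(x,t)$ is wild}.\end{cases}
\]
For $t\geq1$ the maximum is almost surely attained at only one of the two sites. We call it the \emph{parent} of $(x,t)$, and $(x,t)$ inherits its type. Thus the higher crystal spreads over the lower one. For $s=0$ the heights follow the discrete PNG rule \cite{j}.

Take $A=\{1,\dots,n\}$. Let $u(n,s,t)$ be the probability that some site at time $t$ is mutant, and let $u(n,s)=u(n,s,\infty)$ be the probability that this holds at all times. Throughout, $c$ and $C$ are positive constants that may depend on the law of $h$ and may change from line to line.

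\begin{theorem}\label{haldane}
There is a constant $\kappa\in(0,\infty)$, depending only on $\sigma$, such that
\[
\lim_{s\to0}\frac{u(1,s)}{s}=\kappa .
\]
More generally, $u(n,s)/(ns)\to\kappa$ whenever $ns\to0$.
\end{theorem}

The next two results identify the width and the time in \eqref{pred}.

\begin{theorem}\label{scaling}
There is a function $\Phi:(0,\infty)\to(0,1]$, depending only on $\sigma$, such that $u(n,s)\to\Phi(\ell)$ when $s\to0$ and $ns\to\ell$. It satisfies
\[
0\leq\kappa\ell-\Phi(\ell)\leq C\ell^{21/20}\quad\mbox{and}\quad 1-\Phi(\ell)\leq e^{-c\ell}.
\]
\end{theorem}

\begin{theorem}\label{bounds}
For all $n\geq1$, $s\in[0,1]$ and $1\leq t\leq\infty$,
\[
c\min\{1,n(s+t^{-2/3})\}\leq u(n,s,t)\leq Cn(s+t^{-2/3}).
\]
Moreover, $u(n,s)\geq1-e^{-cns}$.
\end{theorem}

\begin{remark}
The proof expresses $\Phi$ and $\kappa$ as limits of quantities defined by a Brownian motion and an independent directed landscape \cite{dov}. We do not compute them explicitly, and we do not treat the Eden or Richardson models.
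\end{remark}

\subsection{Last-passage set-up and viable paths}
A \emph{path} is a sequence of sites $(\gamma_t,t)$ with $|\gamma_{t+1}-\gamma_t|=1/2$. The last-passage time $L(v,v')$ is the largest total weight of a path from $v$ to $v'$, where the weight of $v'$ is not counted. It equals $-\infty$ if there is no such path, and a maximizing path is called a \emph{geodesic}. The map $(x,t)\mapsto(t/2+x,t/2-x)$ turns this into the usual exponential last-passage model on $\bZ^2$. Put
\[
L_t(y,z)=L((y,0),(z,t)),\qquad g(y)=\max\{h(y-\tfrac12),h(y+\tfrac12)\},
\]
and
\[
G(z,t)=\max_{y\in\bZ}\{g(y)+L_t(y,z)\}.
\]
So $G(z,t)$ is the height of the one-type front just before $\omega(z,t)$ is added. For a path $\gamma$ that starts at time $0$, define its \emph{weight} and its \emph{deficit} by
\[
W_t(\gamma)=\sum_{i=0}^{t-1}\omega(\gamma_i,i),\qquad D_t(\gamma)=G(\gamma_t,t)-g(\gamma_0)-W_t(\gamma).
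\]
Both vanish at $t=0$ and are nondecreasing in $t$. We say that $\gamma$ is \emph{$s$-viable up to time $t$} if
\[
D_i(\gamma)\leq sW_i(\gamma)\quad\mbox{for all }i\leq t .
\]
Let $S_{s,t}\subset\bZ$ be the set of starting points of such paths, and let $S_s=S_{s,\infty}=\bigcap_tS_{s,t}$. These sets increase with $s$, decrease with $t$, and have translation invariant laws. We call their points \emph{survivors}, because Lemma \ref{viable} below gives
\begin{equation}\label{rep}
u(n,s,t)=\bP(S_{s,t}\cap[1,n]\neq\emptyset).
\end{equation}
The central estimate of the paper says that survivors do not cluster below the scale $1/s$.

\begin{theorem}\label{repulsion}
For all $n\geq1$, $s\in(0,1]$ and $s^{-3/2}\leq t\leq\infty$,
\[
\bP\big(0\in S_{s,t},\ S_{s,t}\cap[1,n]\neq\emptyset\big)\leq Cs\,(ns)^{1/20}.
\]
\end{theorem}

We have not tried to optimize the exponent $1/20$.

\subsection*{Overview}
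In Section \ref{Sviable} we establish \eqref{rep}, confine viable paths by means of known tail bounds, and obtain the lower bounds of Theorem \ref{bounds}. In Section \ref{Srep} we prove Theorem \ref{repulsion}, using an independence property of Busemann functions due to Shen \cite{sh}, and we deduce the upper bound of Theorem \ref{bounds}. In Section \ref{Slimit} we combine these estimates with the scaling limit of Dauvergne and Vir\'ag \cite{dv} to prove Theorems \ref{haldane} and \ref{scaling}.

\section{Viable paths}\label{Sviable}

\subsection{Survival and viability}

\begin{lemma}\label{viable}
Almost surely, a site $(z,t)$ with $t\geq0$ is mutant if and only if it is the endpoint of a path that starts in $A$ and is $s$-viable up to time $t$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{viable}]
Let $\hat H(x,t)$ denote the maximum in the definition of $H(x,t)$. By induction on $t$ we have $\hat H\geq G$, with equality at wild sites. Indeed, a wild site $v$ at a positive time has a wild parent $v'$, so $\hat H(v)=G(v')+\omega(v')\leq G(v)$.

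The ancestors of a mutant site form a path $\gamma$ that starts in $A$. Along it,
\[
g(\gamma_0)+(1+s)W_i(\gamma)=\hat H(\gamma_i,i)\geq G(\gamma_i,i),
\]
which is viability.

Conversely, let $\gamma$ be a viable path from $A$. Suppose that $(\gamma_i,i)$ is mutant and that $\hat H(\gamma_i,i)\geq g(\gamma_0)+(1+s)W_i(\gamma)$, as is the case for $i=0$. Then
\[
H(\gamma_i,i)\geq g(\gamma_0)+(1+s)W_{i+1}(\gamma)\geq G(\gamma_{i+1},i+1).
\]
If $(\gamma_{i+1},i+1)$ were wild, its parent would have height $G(\gamma_{i+1},i+1)$ and would be strictly higher than $(\gamma_i,i)$, which is impossible. So both properties pass to $i+1$.
\end{proof}

This proves \eqref{rep}. In particular, $u(n,s,t)$ is nondecreasing and subadditive in $n$.

\subsection{Confinement}
From now on passage times are taken between even times, so that their endpoints have integer positions. Let $\mu(d,t)=t+\sqrt{t^2-4d^2}$, and note that $2t-4d^2/t\leq\mu(d,t)\leq2t-2d^2/t$.

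We use the following estimate, which is contained in \cite[Theorems 4.1 and 4.2]{bgz} and rests on the one-point bounds of \cite{lr}. Let $U,V$ be intervals of length at most $t^{2/3}$ such that $|z-y|/t$ stays bounded away from $1/2$ on $U\times V$. Then, for $x\geq0$,
\begin{equation}\label{tail}
\bP\Big(\max_{y\in U,\,z\in V}|L_t(y,z)-\mu(z-y,t)|>x\Big)\leq C\exp\big(-c\min\{x^{3/2}t^{-1/2},x\}\big).
\end{equation}

With no restriction on the slope, the right side of \eqref{tail} also bounds the probability that
\[
L_t(y,z)>2t-(z-y)^2/(3t)+x\quad\mbox{for some }(y,z)\in U\times V .
\]
Only pairs with $t/4<|z-y|\leq t/2$ need an argument. For such a pair, enlarge the shorter side of the corresponding rectangle of $\bZ^2$ to at least $t/10$. This increases the passage time, and the new value of $\mu$ is at most $1.87t+C$. Since $2t-(z-y)^2/(3t)\geq1.91t$, each pair has probability at most $Ce^{-c(t+x)}$, and a union bound applies.

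For $\theta\in(0,1/100]$, even $t$ and $t^{2/3}\leq w\leq t$, let $\Omega_\theta(t,w)$ be the event that for all $y,z\in\bZ$
\begin{align}
|g(y)|&\leq\theta(w^2+y^2)/t,\label{Ra}\\
L_t(y,z)&\leq2t-(z-y)^2/(3t)+\theta(w^2+y^2+z^2)/t,\label{Rb}\\
L_t(y,z)&\geq2t-4(z-y)^2/t-\theta(w^2+y^2+z^2)/t\quad\mbox{if }|z-y|\leq t/4.\label{Rc}
\end{align}
We write $\Omega(t,w)$ when $\theta=1/100$.

\begin{lemma}\label{regular}
We have $\bP(\Omega_\theta(t,w)^c)\leq Ce^{-cw^3/t^2}$, with constants that depend on $\theta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{regular}]
For $j\geq1$ consider the pairs with $(j-1)w\leq\max\{|y|,|z|\}<jw$. The error allowed for them in \eqref{Rb} and \eqref{Rc} is at least $\theta j^2w^2/(2t)$. They are covered by $Cj^2(w^3/t^2)^{2/3}$ products $U\times V$ as above. Since $w\leq t$, each product contains a violation with probability at most $C\exp(-cj^2w^3/t^2)$. The maximal form of Bernstein's inequality gives the same bound for a violation of \eqref{Ra} with $(j-1)w\leq|y|<jw$. Now sum over $j$.
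\end{proof}

\begin{lemma}\label{confine}
Suppose that $\Omega(t,w)$ holds and that $0\leq s\leq w^2/t^2$.
\begin{enumerate}
\item[(i)] If $g(y)+(1+s)L_t(y,z)\geq G(z,t)-w^2/t$, then $(z-y)^2\leq15w^2+\min\{y^2,z^2\}$.
\item[(ii)] If $\gamma$ is $s$-viable up to time $t$ and $|\gamma_0|\leq w$, then
\[
|\gamma_t|\leq5w,\qquad W_t(\gamma)\leq2t+w^2/t,\qquad D_t(\gamma)\leq3st .
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{confine}]
Put $d=z-y$. We have $G(z,t)\geq g(z)+L_t(z,z)$ and $2st\leq2w^2/t$. Inserting \eqref{Ra}--\eqref{Rc} in the hypothesis of (i) therefore gives
\[
d^2/3\leq3w^2+(5w^2+3y^2+5z^2)/100 .
\]
Since $3y^2+5z^2\leq13\min\{y^2,z^2\}+10d^2$, (i) follows. The endpoints of a viable path satisfy the hypothesis of (i), so $|\gamma_t-\gamma_0|\leq4w$ in (ii). Then \eqref{Rb} bounds the weight, and viability bounds the deficit.
\end{proof}

\subsection{Construction of infinite viable paths}
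Beyond time $s^{-3/2}$ the selective advantage exceeds the fluctuations, and a path can simply be continued vertically.

\begin{lemma}\label{extend}
Let $\eta\in(0,1)$ and $s\in(0,1]$. Let $\tau\geq s^{-3/2}$ be even, and put $\tau_j=2^j\tau$. The following holds with probability at least $1-C\exp(-cs^{3/2}\tau)$, with constants that depend on $\eta$. Every path $\gamma$ from time $0$ to time $\tau$ with $|\gamma_\tau|\leq6\sqrt s\,\tau$ has an infinite extension such that, for all $j\geq0$,
\[
D_{\tau_{j+1}}(\gamma)\leq D_\tau(\gamma)+4\eta s\tau_j,\qquad W_{\tau_j}(\gamma)\geq W_\tau(\gamma)+(2-\eta s)(\tau_j-\tau).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{extend}]
Take $\theta=\eta/300$. For each $j$ impose $\Omega_\theta(\tau_j,\sqrt s\,\tau_j)$, together with the same bound \eqref{Rc} for passage times from time $\tau_j$ to time $\tau_{j+1}$. By Lemma \ref{regular}, all these events hold with the stated probability.

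On them, for every integer $|x|\leq6\sqrt s\,\tau$ and every $j$,
\[
|G(x,\tau_j)-2\tau_j|\leq\eta s\tau_j,\qquad L((x,\tau_j),(x,\tau_{j+1}))\geq(2-\eta s)\tau_j .
\]
The lower bounds come from \eqref{Ra} and \eqref{Rc} with $y=z=x$. The upper bound comes from \eqref{Ra}, \eqref{Rb} and $y^2\leq2x^2+2(x-y)^2$. Now extend $\gamma$ by geodesics through the points $(\gamma_\tau,\tau_j)$, and add up these inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} (lower bounds)]
Let $s>0$, let $\tau\geq s^{-3/2}$ be even, and put $w=\sqrt s\,\tau$. Let $\gamma$ be a geodesic to $(0,\tau)$ from a maximizer $y$ in the definition of $G(0,\tau)$, so that $D_\tau(\gamma)=0$. On $\Omega(\tau,w)$, Lemma \ref{confine}(i) gives $|y|\leq4w$. By \eqref{Ra} and \eqref{Rc}, also $W_\tau(\gamma)=G(0,\tau)-g(y)\geq\tau$.

Apply Lemma \ref{extend} with $\eta=1/4$. The extended path satisfies $D_{\tau_{j+1}}\leq s\tau_j\leq sW_{\tau_j}$ for all $j$. Since $D$ and $W$ are nondecreasing, it is $s$-viable at all times. Hence
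\[
\bP(S_s\cap[-4w,4w]=\emptyset)\leq Ce^{-csw}.
\]
Choosing the largest even $\tau$ with $8w+1\leq n$, we obtain $1-u(n,s)\leq Ce^{-cns}$ when $ns$ is large. By subadditivity, $u(n,s)\geq c\min\{1,ns\}$ for every $n$. These two bounds together give $1-u(n,s)\leq e^{-cns}$ with a smaller $c$.

Next let $t$ be even. A maximizer for $G(0,t)$ belongs to $S_{0,t}$. If $K$ is a large constant, it lies within $4Kt^{2/3}$ of the origin with probability at least $1/2$. This follows from Lemmas \ref{regular} and \ref{confine} when $Kt^{2/3}\leq t$, and is trivial otherwise. By subadditivity, $u(n,0,t)\geq c\min\{1,nt^{-2/3}\}$, and monotonicity extends this to odd $t$. Finally, $u(n,s,t)\geq\max\{u(n,s),u(n,0,t)\}$.
\end{proof}

\section{Repulsion between survivors}\label{Srep}

\subsection{Two Busemann functions}
Given $m\in(0,1]$, define $\delta\in(0,m/8]$ by $2\delta/(\frac14-\delta^2)=m$. Let $b^+$ and $b^-$ be the Busemann functions in the directions $((\frac12\pm\delta)^2,(\frac12\mp\delta)^2)$ of $\bZ^2$. That is, $b^\pm(v)-b^\pm(v')$ is the almost sure limit of $L(v,v'')-L(v',v'')$ as $v''\to\infty$ in the given direction. We call $b^\pm$ the pair \emph{of slope $m$}. It has the following properties.
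\begin{enumerate}
\item[(B1)] For $t<t'$, $b^\pm(y,t)=\max_z\{L((y,t),(z,t'))+b^\pm(z,t')\}$. The increments of $b^\pm(\cdot,t)$ depend only on the weights at times $\geq t$.
\item[(B2)] $b^\pm(\cdot,t)$ is a random walk with drift $\pm m$. An increment is distributed as $E-E'$, where $E$ and $E'$ are independent exponential variables of rates $\frac12\mp\delta$ and $\frac12\pm\delta$.
\item[(B3)] $b^+(\cdot,t)-b^-(\cdot,t)$ is nondecreasing.
\item[(B4)] For each fixed site $(x,t)$, the increments of $b^+(\cdot,t)$ on $(-\infty,x]$ are independent of the increments of $b^-(\cdot,t)$ on $[x,\infty)$.
\end{enumerate}
For (B1)--(B3) see \cite{se}. Property (B4) is the case of two directions in \cite[Theorem 2.1]{sh}.

The next lemma is a version of the comparison of Cator and Pimentel \cite{cp}. Combining such a comparison with independence, in order to reduce a local maximum to two one-sided events for random walks, is an idea from \cite{bbs}; see also \cite{sh}.

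\begin{lemma}\label{compare}
Let $t$ be even, let $w$ be an integer with $t^{2/3}\leq w\leq t/40$, and let $b^\pm$ have slope $m=40w/t$. With probability at least $1-Ce^{-cw^3/t^2}$, for every integer $|z|\leq w$ both functions
\[
y\mapsto L_t(y,z)-b^-(y,0)\quad\mbox{and}\quad y\mapsto b^+(y,0)-L_t(y,z)
\]
are nondecreasing on $[-w,w]$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{compare}]
By symmetry it is enough to treat $b^+$. Normalize it by $b^+(0,t)=0$. Assume that $\Omega(t,w)$ holds and that $|b^+(x,t)-mx|\leq(w^2+x^2)/(100t)$ for all $x$. By (B2) and the proof of Lemma \ref{regular}, this has the required probability.

Let $|y|\leq w$. By \eqref{Rb}, the quantity $L_t(y,x)+b^+(x,t)$ is at most $2t+mw+w^2/t$ for all $x\leq w$. By \eqref{Rc}, at $x=2w$ it is at least
\[
2t+2mw-37w^2/t=2t+mw+3w^2/t .
\]
So the maximum in (B1) for $b^+(y,0)$ is attained at some $z^*>w$.

If $y<y'\leq w$ and $|z|\leq w$, the geodesics from $(y,0)$ to $(z^*,t)$ and from $(y',0)$ to $(z,t)$ share a site. Exchanging their final parts gives
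\[
L_t(y',z)-L_t(y,z)\leq L_t(y',z^*)-L_t(y,z^*)\leq b^+(y',0)-b^+(y,0).\qedhere
\]
\end{proof}

\begin{lemma}\label{walks}
Let $\epsilon\in(0,1/2]$, let $b^\pm$ have slope $m\leq\epsilon$, and let $t$ be even.
\begin{enumerate}
\item[(i)] Let $X(x)=h(x+\frac12)+b^\pm(x,t)$ and $N=\lfloor m^{-2}\rfloor$. For $k\geq1$, and in either direction, the probability that $X$ stays at most $k$ above its starting value for $N$ steps is at most $C_\epsilon(km)^{1-\epsilon}$.
\item[(ii)] Let $1\leq r\leq m^{-2}$. The laws of the increments of $b^+(\cdot,t)$ and of $b^-(\cdot,t)$ on an interval of length $5r$ are within $Cm\sqrt r$ in total variation.
\item[(iii)] For $r\geq1$, the variable $b^+(r,t)-b^+(0,t)$ has a density bounded by $C/\sqrt r$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{walks}]
Consider the density of the exponential law of rate $\frac12+\delta$ with respect to that of rate $\frac12$. For $|\delta|\leq1/(4q)$, its $q$-th moment is
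\[
(1+2\delta)^q/(1+2q\delta)\leq1+C_q\delta^2 .
\]
Taking $q=2$ and multiplying over the increments gives (ii).

Taking $q=1/\epsilon$ shows that $N$ steps of $X$ have a density, bounded in $L^q$, with respect to $N$ steps of the walk with $\delta=0$. The latter is a fixed nondegenerate centred walk of finite variance. For it, the probability in (i) is at most $Ck/\sqrt N$ by a classical estimate \cite{k}. H\"older's inequality now gives (i).

Finally, the variable in (iii) is a difference of independent gamma variables of shape $r$, with rates in $[3/8,5/8]$.
\end{proof}

\subsection{Two survivors in neighbouring blocks}

\begin{proposition}\label{blocks}
Let $r\geq1$ be an integer, and let $I=\{-r+1,\dots,0\}$ and $J=\{r,\dots,4r\}$. For $s\in(0,1]$ and $t\geq s^{-3/2}$,
\[
\bP(S_{s,t}\mbox{ meets both $I$ and $J$})\leq C(rs)^{21/20}.
\]
\end{proposition}

What matters is that the exponent exceeds $1$. We examine viability at two times. At the first, both blocks must be nearly maximal and nearly tied, which costs about $(rs)^{3/4}$. The near tie is separated from the other constraints by applying (B4) at two different sites. At the second time a much larger block must be nearly maximal, which independently costs about $(rs)^{1/3}$.

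\begin{proof}[Proof of Proposition \ref{blocks}]
We may assume that $R=1/(rs)$ is larger than a suitable constant. Put $\epsilon=1/500$ and $\Lambda=R^\epsilon$. Call an event \emph{negligible} if its probability is at most $CR^{-2}$, uniformly in $r$. Define
\begin{align*}
t_1&=2\lceil r^{3/2}R^{3/4}\rceil, & t_2&=2\lceil r^{3/2}R^{5/4}\rceil,\\
w_1&=\lceil\Lambda t_1^{2/3}\rceil\asymp\Lambda rR^{1/2}, & w_2&=\lceil\Lambda t_2^{2/3}\rceil\asymp\Lambda rR^{5/6},\\
m_1&=200w_1/t_1\asymp\Lambda r^{-1/2}R^{-1/4}, & m_2&=200w_2/(t_2-t_1)\asymp\Lambda r^{-1/2}R^{-5/12},\\
k_1&=\Lambda r^{1/2}, & k_2&=w_1^2/t_1\asymp\Lambda^2r^{1/2}R^{1/4}.
\end{align*}
Also put $k_0=3st_1\asymp r^{1/2}R^{-1/4}$ and $N_i=\lfloor m_i^{-2}\rfloor$. For large $R$ we have
\[
t_2\leq s^{-3/2},\quad s\leq w_i^2/t_i^2,\quad 3st_2\leq k_2,\quad 4r+N_1\leq w_1,\quad 5w_1+N_2\leq w_2 .
\]
The complements of $\Omega(t_1,w_1)$ and $\Omega(t_2,w_2)$ are negligible.

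\medskip
\noindent\emph{Step 1: the event at time $t_1$.}
Let $F_z(y)=g(y)+L_{t_1}(y,z)$. Let $\calE$ be the event that there are integers $z,z'\in[-5w_1,5w_1]$ with
\[
\max_IF_z\geq\max_{[-w_1,w_1]}F_z-k_0\quad\mbox{and}\quad\max_JF_{z'}\geq\max_{[-w_1,w_1]}F_{z'}-k_0 .
\]
If $\Omega(t_1,w_1)$ holds and $S_{s,t}$ meets $I$ and $J$, then $\calE$ occurs by Lemma \ref{confine}(ii). We claim that
\begin{equation}\label{first}
\bP(\calE)\leq C\Lambda^7R^{-3/4}.
\end{equation}

Let $b^\pm$ have slope $m_1$, and put
\[
F^\pm(x)=g(x)+b^\pm(x,0),\qquad X^\pm(x)=h(x+\tfrac12)+b^\pm(x,0)\leq F^\pm(x).
\]
Two facts hold outside a negligible event. First, by Lemma \ref{compare} with $w=5w_1$, the functions $F_z-F^-$ and $F^+-F_z$ are nondecreasing on $[-w_1,w_1]$ for all $|z|\leq5w_1$. Second, by Bernstein's inequality, $h$ and $b^\pm(\cdot,0)$ have oscillation at most $k_1$ on $[-4r-1,4r+1]$. Assume these facts, and assume that $\calE$ occurs.

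Let $y$ maximize $F_z$ over $I$. For $4r\leq x\leq w_1$ we have $F^-(x)-F^-(y)\leq F_z(x)-F_z(y)\leq k_0$. In the same way, $F^+(x)-F^+(y)\leq k_0$ for $-w_1\leq x\leq-4r$. Hence both of the following events occur:
\begin{align*}
\calP^-&=\{X^-(4r+j)-X^-(4r)\leq3k_1\mbox{ for }0\leq j\leq N_1\},\\
\calP^+&=\{X^+(-4r-j)-X^+(-4r)\leq3k_1\mbox{ for }0\leq j\leq N_1\}.
\end{align*}
By Lemma \ref{walks}(i), $\bP(\calP^\pm)\leq C(k_1m_1)^{1-\epsilon}\leq C\Lambda^3R^{-1/4}$.

Next put $Y(F)=\max_JF-\max_IF$ and $Y^\pm=Y(F^\pm)$. Adding a nondecreasing function to $F$ cannot decrease $Y(F)$. Therefore
\[
Y^-\leq Y(F_z)\leq k_0\quad\mbox{and}\quad Y^+\geq Y(F_{z'})\geq-k_0 .
\]
So, up to a negligible event, $\calE$ is contained in $\calP^+\cap\calP^-\cap\{Y^-\leq k_0,\ Y^+\geq-k_0\}$.

\medskip
\noindent\emph{Step 2: factorization.}
By (B3) we have $Y^-\leq Y^+$ almost surely. Hence
\begin{equation}\label{split}
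{\bf 1}\{Y^-\leq k_0,\ Y^+\geq-k_0\}={\bf 1}\{Y^-\leq k_0\}-{\bf 1}\{Y^+<-k_0\}.
\end{equation}
Each term on the right involves only one Busemann function. The event $\calP^+$, the pair $Y^\pm$ and the event $\calP^-$ use disjoint sets of increments of $h$. By (B2) and by (B4) at the site $(-4r,0)$, the triple $\calP^+,Y^-,\calP^-$ is independent. By (B2) and by (B4) at the site $(4r,0)$, so is the triple $\calP^+,Y^+,\calP^-$. Multiplying \eqref{split} by the indicator of $\calP^+\cap\calP^-$ and taking expectations, we find
\[
\bP(\calE)\leq\bP(\calP^+)\,\bP(\calP^-)\,\big[\bP(Y^-\leq k_0)-\bP(Y^+<-k_0)\big]+CR^{-2}.
\]

By Lemma \ref{walks}(ii), the bracket is at most $Cm_1\sqrt r+\bP(|Y^+|\leq k_0)$. The variable $Y^+$ is the sum of $b^+(r,0)-b^+(0,0)$ and a variable independent of it. So Lemma \ref{walks}(iii) gives $\bP(|Y^+|\leq k_0)\leq Ck_0/\sqrt r$. The bracket is thus at most $C\Lambda R^{-1/4}$, and \eqref{first} follows.

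\medskip
\noindent\emph{Step 3: the event at time $t_2$.}
Let $\tilde b^\pm$ have slope $m_2$, and put
\[
\tilde X^\pm(x)=h(x+\tfrac12)+\tilde b^\pm(x,t_1),\qquad \tilde L(x,z)=L((x,t_1),(z,t_2)).
\]
Outside a negligible event, $\Omega(t_1,w_1)$ and $\Omega(t_2,w_2)$ hold, and so do the following statements.
\begin{enumerate}
\item[(a)] For $|z|\leq5w_2$, the functions $\tilde L(\cdot,z)-\tilde b^-(\cdot,t_1)$ and $\tilde b^+(\cdot,t_1)-\tilde L(\cdot,z)$ are nondecreasing on $[-w_2,w_2]$.
\item[(b)] $L_{t_1}(x,x)\geq2t_1-k_2$ for all $|x|\leq w_2$.
\item[(c)] $h$ and $\tilde b^\pm(\cdot,t_1)$ have oscillation at most $k_2$ on $[-5w_1-1,5w_1+1]$.
\end{enumerate}
Here (a) is Lemma \ref{compare} shifted in time. Statement (b) follows from \eqref{tail} and a union bound over at most $CR$ intervals. Statement (c) follows from Bernstein's inequality, since $k_2\geq\Lambda\sqrt{w_1}$ and the drift contributes only $O(m_2w_1)=o(k_2)$.

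Assume all this, and let $\gamma$ be a path from $I$ that is $s$-viable up to time $t_2$. Put $z_i=\gamma_{t_i}$. By Lemma \ref{confine}(ii) and \eqref{Ra},
\[
|z_i|\leq5w_i,\qquad g(\gamma_0)\leq k_2,\qquad W_{t_1}(\gamma)\leq2t_1+k_2,\qquad D_{t_2}(\gamma)\leq k_2 .
\]
Thus, for $|x|\leq w_2$,
\[
g(x)+L_{t_1}(x,x)+\tilde L(x,z_2)\leq G(z_2,t_2)\leq2t_1+3k_2+\tilde L(z_1,z_2).
\]
By (b) we obtain $h(x+\frac12)+\tilde L(x,z_2)-\tilde L(z_1,z_2)\leq4k_2$. By (a), the difference of passage times here is at least $\tilde b^-(x,t_1)-\tilde b^-(z_1,t_1)$ when $x\geq z_1$. It is at least $\tilde b^+(x,t_1)-\tilde b^+(z_1,t_1)$ when $x\leq z_1$. In view of (c), both of the following events occur:
\begin{align*}
\calQ^-&=\{\tilde X^-(5w_1+j)-\tilde X^-(5w_1)\leq6k_2\mbox{ for }0\leq j\leq N_2\},\\
\calQ^+&=\{\tilde X^+(-5w_1-j)-\tilde X^+(-5w_1)\leq6k_2\mbox{ for }0\leq j\leq N_2\}.
\end{align*}
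By Lemma \ref{walks}(i), $\bP(\calQ^\pm)\leq C(k_2m_2)^{1-\epsilon}\leq C\Lambda^4R^{-1/6}$.

The event $\calE$ is determined by the weights before time $t_1$ and by the increments of $h$ on $[-w_1-\frac12,w_1+\frac12]$. The events $\calQ^\pm$ are determined by the weights from time $t_1$ on and by two other, disjoint, sets of increments of $h$. Together with (B4), this shows that $\calE$, $\calQ^+$ and $\calQ^-$ are independent. The probability in the proposition is therefore at most
\[
\bP(\calE)\,\bP(\calQ^+)\,\bP(\calQ^-)+CR^{-2}\leq C\Lambda^{15}R^{-13/12}\leq CR^{-21/20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{repulsion}]
Say that $y\in S_{s,t}$ is \emph{of class $r$} if the next point of $S_{s,t}$ to its right is at a distance in $[2r-1,4r-2]$. The block $I$ contains at most one point of class $r$. If it contains one, then $S_{s,t}$ also meets $J$. By translation invariance and Proposition \ref{blocks},
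\[
r\,\bP(0\mbox{ is of class }r)\leq C(rs)^{21/20}.
\]
As $r$ runs over $1,2,4,\dots$, the intervals $[2r-1,4r-2]$ partition the positive integers. Divide by $r$ and sum over these values of $r$ up to $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds} (upper bound)]
Suppose first that $s>0$ and $t\geq s^{-3/2}$. Every point of $S_{s,t}\cap[1,n]$, except the last one, has another survivor within distance $n$ to its right. Taking expectations and using Theorem \ref{repulsion}, we get
\begin{equation}\label{additive}
0\leq n\,u(1,s,t)-u(n,s,t)\leq C(ns)^{21/20}.
\end{equation}
The choice $n=\lceil1/s\rceil$ yields $u(1,s,t)\leq Cs$.

For general $s$ and finite $t$, replace $s$ by $\max\{s,t^{-2/3}\}$, which can only increase $u$. The case $t=\infty$ follows by taking a limit, and the bound for general $n$ follows by subadditivity.
\end{proof}

\section{Asymptotics for the survival probability}\label{Slimit}

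We need one more known result. Dauvergne and Vir\'ag \cite[Theorem 1.7 and the remark on the choice of direction]{dv} proved that, as $s\to0$,
\begin{equation}\label{landscape}
\sqrt s\,\Big[L\big((y/s,vs^{-3/2}),(z/s,v's^{-3/2})\big)-2(v'-v)s^{-3/2}\Big]\Longrightarrow2\mathcal L(y,v;z,v').
\end{equation}
Here the arguments of $L$ are rounded to sites, and $\mathcal L$ is the directed landscape, a continuous random function. The convergence is in law, uniformly on compact subsets of $\{v<v'\}$.

We shall approximate survival by an event that involves finitely many times. A small increase of $s$ pays for the approximation.

\begin{proof}[Proof of Theorem \ref{scaling} (existence of $\Phi$)]
Fix $\ell>0$. Let $\Phi^+(\ell)$ and $\Phi^-(\ell)$ be the upper and lower limits of $u(\lfloor\ell/s\rfloor,s)$ as $s\to0$. By \eqref{rep} and Theorem \ref{bounds},
\begin{equation}\label{lip}
|u(n,s)-u(n',s)|\leq Cs\,|n-n'| .
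\end{equation}
So it suffices to prove that $\Phi^+(\ell)\leq\Phi^-(\ell)$.

Fix $\eta\in(0,1)$. We shall choose first a small $a>0$, and then a large integer $q$, both independent of $s$. For $1\leq i\leq q$ put
\[
v_i=a(1+\eta)^{i-1},\qquad t_i=2\lfloor v_is^{-3/2}/2\rfloor .
\]
Put also $t_0=0$ and $M=v_q$, and require $M\geq\max\{2,\ell\}$. Define
\[
Z_s=\min_{z_0,\dots,z_q}\ \max_{1\leq i\leq q}\ \frac1{2st_i}\Big[G(z_i,t_i)-g(z_0)-\sum_{j=1}^iL\big((z_{j-1},t_{j-1}),(z_j,t_j)\big)\Big].
\]
The minimum is over integers with $1\leq z_0\leq\ell/s$ and $|z_i|\leq5M/s$.

By Donsker's theorem, $\sqrt s\,g(\lfloor\cdot/s\rfloor)$ converges to $\sigma$ times a Brownian motion, independent of the limit in \eqref{landscape}. Apply Lemmas \ref{regular} and \ref{confine}(i) with $w=K/s$. They show that the maximum defining $G(z_i,t_i)$ may be restricted to $|y|\leq5K/s$, outside an event whose probability vanishes as $K\to\infty$, uniformly in small $s$. After this restriction, $Z_s$ is a Lipschitz function, for the uniform norm on a compact set, of the rescaled versions of $g$ and $L$. Hence $Z_s$ converges in law to a variable $Z$. The law of $Z$ depends on $h$ only through $\sigma$.

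\medskip
\noindent\emph{From survival to $Z_s$.}
The events $\Omega(t_i,M/s)$, $1\leq i\leq q$, all hold except with probability at most
\[
\sum_{j\geq0}C\exp\big(-cM(1+\eta)^{2j}\big).
\]
This is less than $\eta$ when $M$ is large. On these events, let $\gamma$ start in $[1,\ell/s]$ and be $s$-viable up to time $t_q$. Lemma \ref{confine}(ii) gives $|\gamma_{t_i}|\leq5M/s$ and
\[
D_{t_i}(\gamma)\leq sW_{t_i}(\gamma)\leq2st_i(1+O(s)).
\]
The choice $z_i=\gamma_{t_i}$ then shows that $Z_s\leq1+\eta$ for small $s$. Therefore
\begin{equation}\label{upper}
\Phi^+(\ell)\leq\bP(Z\leq1+\eta)+\eta .
\end{equation}

\medskip
\noindent\emph{From $Z_s$ to survival.}
Suppose that $Z_s<1+2\eta$, and let $z_0,\dots,z_q$ attain the minimum. Let $y$ be a maximizer for $G(z_1,t_1)$. Let $\gamma$ be the concatenation of the geodesics through $(y,0),(z_1,t_1),\dots,(z_q,t_q)$. Since $G(z_1,t_1)\geq g(z_0)+L_{t_1}(z_0,z_1)$, we have
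\begin{equation}\label{defs}
D_{t_1}(\gamma)=0\quad\mbox{and}\quad D_{t_i}(\gamma)\leq(1+2\eta)\,2st_i\quad\mbox{for }i\leq q .
\end{equation}

We first locate $y$. Put $w=\eta/(12s)$. Cover $[1,\ell/s]$ by at most $C(1+\ell/\eta)$ intervals of radius $w$, with integer centres in $[1,\ell/s]$. Impose the translate of $\Omega(t_1,w)$ to each centre. This fails with probability at most $C(1+\ell/\eta)\exp(-c\eta^3/a^2)$. Choose $a$ so small that this is less than $\eta/3$, and that $t_1^{2/3}\leq w$ and $6st_1\leq w^2/t_1$.

The term $i=1$ of $Z_s$ shows that the pair $(z_0,z_1)$ satisfies the hypothesis of Lemma \ref{confine}(i), with $s=0$. So does the pair $(y,z_1)$. Take a centre within $w$ of $z_0$. By the lemma, $z_1$ is within $5w$ of this centre, and then $y$ is within $12w$ of it. Thus $y\in[-\eta/s,(\ell+\eta)/s]$.

Next we check viability for $s'=(1+\eta)^5s$. We have $W_{t_i}(\gamma)=G(z_i,t_i)-g(y)-D_{t_i}(\gamma)$. The rescaled versions of $G$ and $g$ are tight, and $t_i$ is of order $s^{-3/2}$. So, outside an event of probability $o(1)$ as $s\to0$,
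\[
W_{t_i}(\gamma)\geq2t_i/(1+\eta)\quad\mbox{for }1\leq i\leq q .
\]
For small $s$ we have $t_{i+1}\leq(1+\eta)^2t_i$. By \eqref{defs}, it follows that $D_{t_{i+1}}(\gamma)\leq s'W_{t_i}(\gamma)$ for $1\leq i<q$.

Extend $\gamma$ by Lemma \ref{extend} with $\tau=t_q$. This is allowed because $5M/s\leq6\sqrt s\,\tau$ for small $s$. It fails with probability less than $\eta/3$ when $M$ is large. For small $s$ and all $j\geq0$, the extension satisfies
\[
D_{\tau_{j+1}}(\gamma)\leq(1+4\eta)\,2s\tau_j\quad\mbox{and}\quad W_{\tau_j}(\gamma)\geq2\tau_j/(1+\eta).
\]
Hence $D_{\tau_{j+1}}(\gamma)\leq s'W_{\tau_j}(\gamma)$. By the monotonicity of $D$ and $W$, the path is $s'$-viable at all times, and $y\in S_{s'}$. We conclude that
\[
\bP(Z<1+2\eta)\leq\liminf_{s\to0}\bP\big(S_{s'}\cap[-\eta/s,(\ell+\eta)/s]\neq\emptyset\big)+\eta .
\]
The interval here has length $(1+\eta)^5(\ell+2\eta)/s'$, and $s'$ runs over all small positive numbers. So \eqref{lip} gives
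\begin{equation}\label{lower}
\bP(Z<1+2\eta)\leq\Phi^-(\ell)+C\big[(1+\eta)^5(\ell+2\eta)-\ell\big]+\eta ,
\end{equation}
where $C$ does not depend on $\eta$.

\medskip
Combining \eqref{upper} with \eqref{lower} and letting $\eta\to0$, we get $\Phi^+(\ell)=\Phi^-(\ell)=:\Phi(\ell)$. Now take two initial laws with the same $\sigma$, and choose $a$ and $q$ to suit both. The law of $Z$ is then common to them. Applying \eqref{upper} to one and \eqref{lower} to the other shows that they have the same $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haldane} and of the bounds in Theorem \ref{scaling}]
Take $t=\infty$ and $n=\lfloor\ell/s\rfloor$ in \eqref{additive}, divide by $ns$, and let $s\to0$. For every $\ell>0$ this gives
\[
\frac{\Phi(\ell)}{\ell}\leq\liminf_{s\to0}\frac{u(1,s)}s\leq\limsup_{s\to0}\frac{u(1,s)}s\leq\frac{\Phi(\ell)}\ell+C\ell^{1/20}.
\]
Letting $\ell\to0$, we see that $u(1,s)/s$ converges to
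\[
\kappa=\lim_{\ell\to0}\Phi(\ell)/\ell ,
\]
which depends only on $\sigma$. The same inequalities give $0\leq\kappa\ell-\Phi(\ell)\leq C\ell^{21/20}$. Theorem \ref{bounds} shows that $0<\kappa<\infty$ and that $1-\Phi(\ell)\leq e^{-c\ell}$. Finally, if $ns\to0$ then $s\to0$, and \eqref{additive} yields $u(n,s)/(ns)\to\kappa$.
\end{proof}

\end{document}
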